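# Domain-wall networks in lattice gases on geodesic grids

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a lattice gas with first-neighbor repulsion and second-neighbor attraction of any strength, including zero, on the whole family of icosahedral geodesic grids. We obtain the leading curvature correction to the ground-state grand potential in closed form. If the grid indices are congruent modulo 3, the correction is bounded. Otherwise it grows as the square root of the number of sites, and is the least of the costs of five explicit networks of domain walls. Each network is optimal for some grids, and their competition causes transitions inside a density plateau of the triangular-lattice gas. In the hard-core regime, the result gives the face independence number of icosahedral fullerenes through the square-root term.

## I. Introduction

A crystal that fits a planar lattice need not fit a closed surface. The cost of the mismatch is hard to extrapolate from small samples, since it may depend on arithmetic properties of the sample size.

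Costa and Prestipino [1] used Wang-Landau sampling to study lattice gases on geodesic grids of 72, 92, and 122 sites, and also considered mixtures on the largest one [2]. They found that the density curves approach those of the triangular lattice as the curvature decreases, leaving open the size of the correction and the structures responsible for it.

A special case is known in graph theory. The largest number of nonadjacent sites in a geodesic grid is the face independence number of the dual fullerene. Graver [3] treated this problem for leapfrog fullerenes, which correspond to our unfrustrated grids, and obtained partial results for the others.

Here we find the leading correction for grids of every chirality, and for a family of interactions containing the core-corona $(1,0,0)$ and Lennard-Jones-like $(1,-1,0)$ cases of Ref. [1]. All results are analytic and refer to zero temperature.

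Several ingredients are borrowed. Light and heavy walls are familiar from adsorbed monolayers [4], and our continuum limit follows the approach used for spin systems [5]. Interface problems on branched covers are known to be related to Steiner trees [6], whose $120^\circ$ geometry and Maxwell length formula are classical [7]. Our contribution is the solution of the resulting anisotropic problem on the icosahedron.

Section II reduces the lattice gas to a problem about walls. Section III solves it and discusses the consequences, and Section IV concludes. The continuum limit is proved in the Appendix.

## II. Model and method

Let $\zeta=e^{i\pi/3}$, $\omega=\zeta^2$, and $\Lambda=\mathbb Z[\zeta]$. The words *vertex*, *edge*, and *face* refer to an icosahedron with unit edges. A *chart* unfolds part of its surface onto the triangular lattice $\Lambda$, preserving orientation. For integers $h,k\ge0$, put $z=h+k\zeta$. The *sites* of the grid $(h,k)$ are the points of $z^{-1}\Lambda$, and their number is $M=10|z|^2+2$. The grids of Ref. [1] are $(2,1)$, $(3,0)$, and $(2,2)$.

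The $(1,-v,0)$ Hamiltonian is $H=E_1-vE_2$, where $v\ge0$ and $E_j$ counts occupied pairs of $j$th neighbors. Second neighbors are opposite tips of two adjacent grid triangles. We seek $\Omega=\min(H-\mu N)$ as a function of $\nu=\mu+3v$.

Let $n_j$ count grid triangles with $j$ particles, $N_5$ the occupied fivefold sites, and $P$ the second-neighbor pairs with exactly one particle. Double counting gives
$$2E_1=n_2+3n_3,\qquad 6N-N_5=n_1+2n_2+3n_3=2E_2+P.$$
Since there are $2M-4$ triangles,
$$H-\mu N=-\frac\nu3(M-2)+\frac{3v-\nu}{6}N_5+X,\tag{1}$$
$$X=\frac{\nu n_0+(3-\nu)n_2+(9-2\nu)n_3}{6}+\frac{vP}{2}.$$
Exchanging particles and holes gives
$$\Omega(\nu)=\Omega(6-\nu)+(3-\nu)M+O(1).\tag{2}$$
We therefore take $0<\nu<3$, where $X\ge0$ and the planar ground state fills one of three sublattices. Equation (2) then covers the plateau at density $2/3$.

The *color* $\chi(a+b\zeta)=a-b \bmod 3$ is a ring homomorphism with kernel $(1+\zeta)\Lambda$. Give the site $\lambda/z$ the color $\chi(\lambda)$. If $h\equiv k\pmod 3$, the sublattice of color 0 is chart independent, and filling it gives $X=0$.

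Otherwise, reflecting the grid if necessary, we assume $h-k\equiv1\pmod3$. A vertex $q$ then has color $\chi(q)$, so the three vertices of a face belong to different sublattices. A *phase field* selects one sublattice, its *phase*, in each region of a polygonal partition. One turn around a vertex exchanges the two sublattices not containing it. Hence:

- A vertex met by no wall is surrounded by its own phase.
- If exactly one wall ends at a vertex, it separates the other two phases.

Orient each wall so that the color on its right exceeds that on its left by 1. Rotating the chart by $60^\circ$ reverses this arrow, so the vector $t$ of a wall segment is defined up to a power of $\omega$. Its cost is
$$\tau(t)=\varphi\!\left(\frac{zt}{1+\zeta}\right),\qquad \varphi\big(\omega^j(a+b\zeta^{\pm1})\big)=xa+yb\quad(a,b\ge0),\tag{3}$$
where
$$x=2v+\tfrac13\min(\nu,6-2\nu),\qquad y=2v+\tfrac13\min(3-\nu,2\nu).$$
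Since $1/2\le y/x\le2$, the function $\tau$ is convex and $\tau(-t)\le2\tau(t)$.

**Proposition.** If $h-k\equiv1\pmod3$, then $\min X=\Sigma+o(\sqrt M)$, where $\Sigma$ is the infimum of the wall cost over phase fields.

The proof is in the Appendix.

## III. Results

Define
$$Q(a,b)=\varphi\big(z(a+b\zeta^{-1})\big)=x\,[ah+bk+\min(ak,bh)]+y\,|ak-bh|,\tag{4}$$
and abbreviate $p=Q(1,0)=xh+yk$, $m=Q(0,1)=yh+xk$, and $d=Q(1,1)$.

**Theorem.** Fix $v\ge0$ and $0<\nu<3$. If $h\equiv k\pmod3$, then $\Omega=-\nu M/3+O(1)$. If $h-k\equiv1\pmod3$, then, uniformly in the ratio $h:k$,
$$\Omega=-\frac{\nu M}{3}+\Sigma+o(\sqrt M).$$
For $\nu\le3/2$,
$$\boxed{\Sigma=\min\{\,2p+m,\ \ 4m,\ \ p+Q(2,1),\ \ d+Q(1,2),\ \ Q(1,4)\,\}.}\tag{5}$$
For $\nu\ge3/2$, the same formula holds after exchanging $x\leftrightarrow y$ and $h\leftrightarrow k$.

Only the value of $\Sigma$ remains to be proved. Reflecting a field replaces each $t/(1+\zeta)$ by its conjugate, up to a power of $\omega$. Together with $\varphi_{y,x}(u)=\varphi_{x,y}(\zeta\bar u)$, this proves the exchange rule. We thus assume $x\le y\le2x$, and call the entries of Eq. (5) $\Sigma_1,\dots,\Sigma_5$.

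A *network* is a finite family of oriented polygonal arcs and loops whose sum modulo 3 is the wall system of a phase field. Arcs end at vertices or at *junctions*, where three heads or three tails meet. Crossings and overlaps are allowed. Since $\tau(-t)\le2\tau(t)$, the infimum of the network cost is still $\Sigma$.

We may move arcs without crossing vertices. Within a flat convex region, we may also replace arcs by others with the same boundary modulo 3. In both cases the difference is the boundary of a $\mathbb Z_3$-valued function, which is added to the phase.

Label the vertices $A_i,B_i,C_i,D_i$, for $i=1,2,3$. With $i\ne j$, the edges are
$$A_iA_j,\quad A_iB_j,\quad B_iC_j,\quad C_iD_j,\quad D_iD_j,\quad A_iC_i,\quad B_iD_i.$$

### A. Five networks

A set $S$ of vertices defines a phase field as follows. In a face meeting $S$, each point takes the phase of the nearest vertex of that face in $S$. Any other face is divided by a *tripod* joining its vertices to its center, and each sector takes the phase of the opposite vertex. These rules agree across edges.

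In an upward triangle, such as $0,1,\zeta$, the tripod arrows point to the center, and in a downward triangle they point away. A tripod costs $p$. The other walls bisect edges within $S$, and cost $m$ per length $\sqrt3$.

**Network 1.** Take $S=\{B_1,B_2,B_3,D_1\}$. There are two tripods, and a *diagonal* from $C_2$ to $C_3$ across $B_1D_1$. The cost is $\Sigma_1$.

**Network 2.** Let $S$ consist of all $A_i$ and $D_i$. The walls form two three-armed stars, each of length $2\sqrt3$. The cost is $\Sigma_2$.

**Network 3.** Take $S=\{B_1,B_2,B_3\}$. There are five tripods. Four lie in the flat triangle $C_1C_2C_3$, which we place at $0,2,2\zeta$.

With $g=(4+\zeta)/21$, replace these four by the segments from $0$, $1$, and $(2+2\zeta)/3$ to $4g$, together with their images under the threefold rotations of the triangle. The boundary modulo 3 is unchanged. The three vectors are $4g,\omega g,2\omega^2g$, so the new tree costs $\tau(21g)=Q(2,1)$. The total is $\Sigma_3$.

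For the last two networks take $S=\{A_1,B_1,B_3,D_1\}$, and unfold a strip of eleven faces, in which $C_1$ appears twice:
$$\begin{aligned}
(C_1,B_3,C_2,D_1)&=(\zeta-3,\ \zeta-2,\ \zeta-1,\ \zeta),\\
(A_1,A_2,B_1,C_3,D_2,D_3)&=(-2,-1,0,1,2,3),\\
(A_3,B_2,C_1)&=(1-\zeta,\ 2-\zeta,\ 3-\zeta).
\end{aligned}$$
The upper parallelogram $A_1C_3D_1C_1$ contains the diagonals $C_2\to C_3$ and $C_1\to A_2$. The lower parallelogram $A_3C_1D_3C_3$ contains four tripods. There are no other walls.

**Network 4.** Replace the tripods by $A_3\to B_2\leftarrow D_2\to D_3$, which costs $\tau(3)=d$. Put $g=(5-\zeta)/21$, $J=1-8g$, and $J'=J+\omega g$. Replace the diagonals by
$$J\to C_3,\quad J\to A_2,\quad J\to J',\quad C_2\to J',\quad C_1\to J'.$$
The vectors are $8g,2\omega^2g,\omega g,2\omega^2g,8g$, with cost $\tau(21g)=Q(1,2)$. The total is $\Sigma_4$.

**Network 5.** Start again from the field of $S$. Put $g=(3-2\zeta)/7$, $J=1+2g$, and $J'=J-\omega^2g$. Replace the tripods by $A_3\to C_3$, $C_1\to D_3$, and
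$$C_3\to J,\quad B_2\to J,\quad J'\to J,\quad J'\to D_2,\quad J'\to C_1.$$
The last five vectors are $2g,\omega g,\omega^2g,\omega g,2g$.

Next replace $A_3\to C_3$ and $C_2\to C_3$ by segments from $A_3,C_2,C_3$ to $1+\omega^2g$. Their vectors are $2\omega g,4g,\omega^2g$. Make the corresponding replacement at $C_1$, using the half-turn about the midpoint of $B_2D_2$. The cost is $\tau(21g)=\varphi(z(1+4\zeta))$, so the mirror image costs $\Sigma_5$.

### B. Shape of an optimal network

For the lower bound we minimize with $\tau_\varepsilon(t)=\tau(t)+\varepsilon|t|$. It suffices to show that, for every $\varepsilon>0$, some minimizer has $\tau$-cost at least $\min_j\Sigma_j$.

**Lemma 1.** There is a minimizer without crossings or overlaps which, cut at the vertices, consists of trees with straight segments and $120^\circ$ junctions. A vertex carries at most two segments. If it carries two, they form a straight, consistently oriented wall in a chart on one side.

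*Proof.* Two local moves strictly lower the cost.

(a) An incoming and an outgoing segment that meet at an angle below $180^\circ$ can be shortcut.

(b) Suppose two outgoing segments leave $q_0$ at an angle below $120^\circ$, and take nearby points $q_1,q_2$ on them, equidistant from $q_0$. Replace $q_0q_1$ and $q_0q_2$ by three arms from a point $q$ to $q_0,q_1,q_2$. Their $\tau$-cost is convex in $q$, and equals the old cost at $q=q_0$. At the Fermat point the arms have subgradients $\xi,\omega\xi,\omega^2\xi$, which sum to zero. This point therefore minimizes the $\tau$-cost, and it strictly lowers the length. For angle zero, take $q=q_1=q_2$. Incoming segments are treated alike.

First bound the number of junctions by a fixed large integer. Pull the arcs taut and cut them at the vertices they touch. Arcs not attached to a junction then have length at least 1, so their number is bounded along a minimizing sequence. Compactness gives a minimizer. In taking limits, a junction at a vertex is dissolved. Two junctions joined by a vanishing segment are deleted, and the remaining arcs are reconnected in pairs.

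Move (b) applied at a junction does not increase the junction count, so all junction angles are $120^\circ$. Among minimizers, choose one with the fewest junctions, and then with the most ends at vertices.

Suppose a cycle avoids the vertices. Traverse it and displace each segment to the left by the same distance $s$. Its junctions slide along their third arms, and all directions are preserved. The cost is affine in $s$, hence constant by minimality.

Increase $s$ until a segment vanishes or the network meets a vertex anew. This must happen, since otherwise the swept strip would contain arbitrarily large flat disks free of vertices. Either the junctions decrease or the ends increase, a contradiction. Thus the pieces are trees.

No path between two ends of a tree is shorter than 1. Such a path would contract to a single vertex, so it could be added modulo 3 with either orientation, without creating junctions. Each of its segments is erased in one case and reversed in the other. Since $\tau_\varepsilon(-t)<2\tau_\varepsilon(t)$, one choice would lower the cost.

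A tree of length $\ell$ therefore has at most $2\ell$ ends, and fewer junctions. This bound is independent of the imposed one, so for a sufficiently large imposed bound our minimizer is global.

Moves (a) and (b) now apply everywhere. They exclude crossings and overlaps. Since the angle around a vertex is $300^\circ$, they also exclude three segments there. Two segments at a vertex form an incoming-outgoing pair in one sector, because arrows reverse after a full turn. That sector is at least $180^\circ$ and the other at least $120^\circ$, so equality holds. ∎

In each connected component, all segment directions thus agree up to powers of $\omega$. Align the vectors and add them to obtain $t_*$. The component has length $|t_*|$ and cost $\tau(t_*)$.

**Lemma 2.** Each component has $t_*=(1+\zeta)w$, where $w=\omega^j(a+b\zeta^{\pm1})$ with integers $a,b\ge0$. The network can be moved onto the icosahedral edges so that this component becomes a connected system of
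$$R=a+b+\max(a,b)$$
edges, counted with multiplicity. Any one prescribed point can be sent to any vertex of the smallest cell (face, edge, or vertex) containing it.

We call $(a,b)$ the *type* of the component and $R$ its *rank*.

*Proof.* Unfold a tree. Its aligned vector is
$$\sum_{\rm segments}\omega^{-j}(\text{head}-\text{tail})=\sum_{\text{ends }q}\pm\,\omega^{-j}q,\tag{6}$$
because the three coefficients at a junction sum to zero. It therefore belongs to $\Lambda$.

Assign to each wall the color $c$ absent from its two sides. The three colors at a junction sum to zero, so $\sum_{\rm ends}\pm c=0$. The color of (6) is thus $\sum_{\rm ends}\pm(\chi(q)-c)$, in which each term is chart independent. The term vanishes at a vertex with one wall, and the two terms cancel at a vertex with two. Hence $\chi(t_*)=0$.

Now subdivide the segments where they meet edges. Send each subdivision point and junction to a random vertex of its cell, using barycentric coordinates as probabilities.

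A segment in a face has vector $\alpha e+\beta e'$, where $\alpha,\beta\ge0$ and $e,e'$ are adjacent unit vectors of $\Lambda$. These are oriented sides of the face with a common head or tail. The distribution at the segment's head is obtained from that at its tail by moving mass $\alpha$ along $e$ and $\beta$ along $e'$. We can thus couple its endpoints so that the segment becomes $0$, $e$, or $e'$.

These couplings can be glued because the pieces are trees. Every outcome is reached by moving points within their cells, and is again a network. The identity (6) is preserved, so the number of resulting edges is the lattice distance of $t_*$ from the origin. That distance is $R$. ∎

### C. Restrictions from the icosahedron

A *unit* is a component of type $(1,0)$ or $(0,1)$. It has length $\sqrt3$ and the smallest rank, 2. Since trees have length at least 1, it is a single tree, with at most three ends. Thus it is either a diagonal of two adjacent faces or a tripod in a face. The rule for a wall ending at a vertex forces a tripod to have type $(1,0)$.

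**Lemma 3.**

1. If the total rank is at most 6, the types are $(1,0),(1,0),(0,1)$.
2. If there is only one component, its rank is at least 9.
3. The network cannot consist of a component of type $(1,2)$ and one unit.

*Proof.* After the move of Lemma 2, an uncovered vertex imposes its phase on its five faces. Uncovered vertices are therefore pairwise nonadjacent. The non-neighbors of a vertex form a pentagon and a vertex adjacent to all five. Hence at most three vertices are uncovered, and every such triple is equivalent to $\{B_1,B_2,B_3\}$.

A component covers at most $R+1$ vertices. In case 1, and in any counterexample to 2 or 3, these bounds sum to at most 9. So the images are disjoint trees without repeated edges, and we may take the $B_i$ to be uncovered.

The two faces along $A_iC_i$ then carry the same sublattice, so this edge is not a wall. One component must cover exactly $A_1,A_2,A_3$, and is a tripod. The others cover the $C_i$ and $D_i$. This proves 2.

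In case 1, the $C_i$ are pairwise nonadjacent. Up to labeling, the remaining units therefore cover $C_1D_2D_3$ and $C_2D_1C_3$. The former is a tripod. The latter is the diagonal across $B_1D_1$, with the phase of $B_1$ on the side of $B_1$. It has type $(0,1)$, as in Network 1.

In case 3, the tripod fixes the labeling for every possible move. By the last statement of Lemma 2, the other component lies in the flat triangle $C_1C_2C_3$. Place this at $0,2,2\zeta$. Just outside it, the phases along $[0,1]$ and $[0,\zeta]$ are 2 and 1.

A wall must meet the vertex 0, and only one fits in the $60^\circ$ corner. Its arrow points outward. Up to a power of $\omega$, we get $0\le\arg t_*\le60^\circ$, or $|\arg w|\le30^\circ$. Hence $a\ge b$, which excludes $(1,2)$. ∎

### D. Optimality of the five networks

A component of type $(a,b)$ costs either $Q(a,b)$ or
$$Q'(a,b)=\varphi\big(z(a+b\zeta)\big)=x|ah-bk|+y[ak+bh+\min(ah,bk)].$$
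For $a,b\ge1$, we have $Q'\ge x\max(ah,bk)+y(ak+bh)$. This gives
$$Q'(a,b)\ge\max\{ap,\ bm,\ (a-1)p+m,\ (b-1)m+p\}.\tag{7}$$
Substitution in Eq. (4), separately for $h\le k$ and $h\ge k$, gives
$$p\le2m,\quad m\le2p,\quad Q'(1,1)\ge d\ge\max(p,m),\quad d+m\ge2p.\tag{8}$$
Also, $Q$ is nondecreasing in its larger argument. For example, when $a\ge b$ its $a$-derivative is $xh+yk$, unless $ak<bh$. In that case $h>k$ and the derivative is $x(h+k)-yk\ge0$.

Suppose first that every type is $(a,0)$, $(0,a)$, or $(a,a)$. For bounding the cost, split these into copies of $(1,0)$, $(0,1)$, and $(1,1)$, which have ranks 2, 2, and 3. Total rank at most 6 gives cost $\Sigma_1$ by Lemma 3. Otherwise there are at least four units, or at least three copies including a $(1,1)$. By (8), the cost is at least $\min(\Sigma_1,\Sigma_2)$ in the first case and at least $\Sigma_1$ in the second.

Now suppose that some component has $a,b\ge1$ and $a\ne b$. We have $\varphi(zw)\ge x|z||w|$, while
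$$\Sigma_1\le x(4h+5k)\le2\sqrt7\,x|z|,$$
because $28|z|^2-(4h+5k)^2=3(2h-k)^2$. We may therefore assume $\sum|w|<2\sqrt7$.

The chosen component then has $|w|^2\in\{7,13,19,21\}$, with respective ranks $5,7,8,9$. The bound on $\sum|w|$ and Lemma 3 leave only these cases:

| Type | Remainder, after splitting |
|---|---|
| $(2,1)$ | one unit, two units, or $(1,1)$ |
| $(1,2)$ | two units or $(1,1)$ |
| $(3,1)$, $(1,3)$ | one unit |
| $(4,1)$, $(1,4)$ | none |

If the chosen component costs $Q'$, Eqs. (7) and (8) bound every row below by $\min(\Sigma_1,\Sigma_2)$. Suppose that it costs $Q$.

*Types $(2,1)$ and $(3,1)$.* The total is at least $\Sigma_3$ if the remainder costs at least $p$. Otherwise the remainder costs $m<p$, so $h<k$. Then $Q(2,1)-2p=x(h+k)-yh\ge0$, and the total is at least $\Sigma_1$.

*Type $(1,2)$.* With a $(1,1)$, the total is at least $\Sigma_4$. With two units, it is at least $\Sigma_1$, by $Q(1,2)\ge d$ and (8).

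*Type $(1,3)$.* Adding $\zeta^{-1}$ or $\zeta^{-2}$ to $1+3\zeta^{-1}$ gives $1+4\zeta^{-1}$ or $4\zeta^{-1}$. By subadditivity, $Q(1,3)+m\ge\Sigma_5$ and $Q(1,3)+p\ge\Sigma_2$.

*Type $(4,1)$.* For $h\ge4k$, we have $Q(4,1)-\Sigma_1=2xh+(4x-6y)k\ge0$. For $h\le4k$, the difference $Q(4,1)-\Sigma_3$ is linear between the rays $(h,k)=(0,1),(2,1),(4,1)$. Its values there are $y$, $2x+y$, and $6x-3y$, all nonnegative.

*Type $(1,4)$.* The cost is $\Sigma_5$.

This proves the theorem. ∎

### E. Comparison with the triangular lattice

For $v=0$ and $0<\mu<1$, removing a particle with an occupied neighbor lowers $H-\mu N$. Thus $\Omega=-\mu N_{\max}$, where $N_{\max}$ is the face independence number of the dual fullerene. Here $y=2x=2\mu/3$, so for $h-k\equiv1\pmod3$,
$$N_{\max}=\frac{M-s(h,k)}3+o(\sqrt M).$$

| Range of $k/h$ | $s(h,k)$ | Network |
|---|---|---|
| $[0,1/4]$ | $4h+5k$ | 1 |
| $[1/4,1]$ | $\max(5h+k,\ 2h+7k)$ | 3 |
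| $[1,5/2]$ | $\max(5h+4k,\ 7k-h)$ | 4 |
| $[5/2,11/2]$ | $\max(9h+3k,\ 6k-3h)$ | 5 |
| $[11/2,\infty]$ | $8h+4k$ | 2 |

In particular, none of the five networks can be omitted.

Attraction simplifies the picture. We have $\Sigma_2-\Sigma_1=(3y-2x)h+(3x-2y)k$. The other differences $\Sigma_j-\Sigma_1$ are positive on the axes, and equal $4x-3y$, $4x-2y$, $7x-4y$, or $15x-9y$ at their break points. Network 1 therefore wins on every grid when $y/x\le4/3$. With the exchange rule, this gives
$$\Sigma=(2x+y)h+(x+2y)k\qquad\text{for all }v\ge\tfrac13,\ 0<\nu<3,$$
which includes the $(1,-1,0)$ interaction.

Since $\Omega$ is concave in $\nu$, along frustrated grids with a limiting ratio $h:k$ every ground state satisfies
$$N=\frac M3-\frac{\partial\Sigma}{\partial\nu}+o(\sqrt M),$$
away from the kinks of the limiting function. The planar plateau thus splits into steps whose density spacing is of order $M^{-1/2}$.

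For example, take $v=0$ and the achiral grids $(0,n)$ with $n\equiv2\pmod3$. Networks 2 and 1 exchange stability at $\mu=6/5$. To leading order, $N-M/3$ jumps there from $-4n/3$ to $n/3$, although nothing happens on the triangular lattice.

By contrast, for $h\equiv k\pmod 3$ and $v=0$, Eq. (1) gives $N=(M+4)/3$ throughout $0<\mu<3$. This recovers the values 32 and 42 reported in Ref. [1]. The two larger grids studied there both belong to this unfrustrated class, so they cannot display the square-root correction.

## IV. Conclusions

For the $(1,-v,0)$ lattice gases, we have determined the leading curvature correction on all icosahedral geodesic grids, throughout both crystalline plateaus. The approach to the planar limit depends on $h-k$ modulo 3 and on chirality, as well as on size.

The error is $o(\sqrt M)$ without an explicit rate, so the theorem does not fix exact particle numbers on a given frustrated grid. Positive temperatures, the coexistence point $\nu=3$, and the stripe and cluster phases of Ref. [1] are not covered. Sections III A–C use little beyond convexity and threefold symmetry of the wall cost, and may be useful for other three-sublattice crystals.

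## Appendix: Proof of the continuum limit

It suffices to consider sequences of grids along which $z/|z|$ converges. The costs $\tau/|z|$ then converge uniformly on unit vectors and stay bounded away from zero, so $\Sigma/|z|$ converges too. A *step* is a wall vector of length $\sqrt3/|z|$ along a second-neighbor direction.

**Upper bound.** Rows of sites parallel to a step are half a lattice spacing apart and are colored cyclically. Terminate two crystals at such rows. With the gap measured in lattice spacings, the following walls are available:

| Step | Gap | Defects per step |
|---|---|---|
| $(1+\zeta)/z$ | $2$ | $n_0=2$ |
| $(1+\zeta)/z$ | $1/2$ | $n_2=4$ |
| $-(1+\zeta)/z$ | $1$ | $n_2=2$ |
| $-(1+\zeta)/z$ | $5/2$ | $n_0=4$ |

Each has $P=4$ per step. The cheaper choices in the two directions therefore cost $x$ and $y$.

Replace every segment of a fixed phase field by a fine staircase in the two adjacent step directions. This preserves its cost (3). Fill the regions with their crystals, using the cheaper walls. The bounded number of corners and ends contributes $O(1)$. Hence $\min X\le\Sigma+o(|z|)$.

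**Lower bound.** Take configurations with $X=O(|z|)$. Each pair counted by $P$ spans two triangles with different occupancies, so $P\le3(n_0+n_2+n_3)=O(|z|)$.

In a chart, extend the occupancy of each sublattice $\sigma$ to a function $u_\sigma$ constant on its Voronoi cells. These functions have uniformly bounded variation, so a subsequence converges in $L^1$. All but $O(|z|)$ triangles contain exactly one particle. The limits thus define a phase partition of finite perimeter.

Let $\delta$ be one minus the occupancy of a triangle. That triangle contributes at least
$$f(\delta)=\frac{\nu\max(\delta,0)+(3-\nu)\max(-\delta,0)}6$$
to $X$. Triangles fall into six classes under color-preserving translations. For class $j$, let $\rho_j$ be the signed measure with mass $\delta/|z|$ at each triangle center. These measures are bounded, so we may assume that they converge weakly.

Each site belongs to exactly one triangle of each class. Test $\rho_j-\rho_{j'}$ against a smooth compactly supported function, and expand that function to first order about the sites. The zeroth-order terms cancel, while the occupancy-independent terms and the remainder tend to zero. In the limit, $\rho_j-\rho_{j'}$ is therefore a fixed linear combination of first derivatives of the $u_\sigma$.

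On a wall between two given phases, these differences are consequently linear in the wall vector. They can be read from the first row of the table. Each step there contains two empty triangles, and the three rotated directions use three disjoint pairs of classes.

Consider a wall element with $zt/(1+\zeta)=a+b\zeta=a-b\omega^2$, where $a,b\ge0$. Its six masses must be $a+s$, $s$, and $s-b$, each twice, for some real $s$. Checking $s=0,b,-a$ gives
$$\begin{aligned}
\min_s 2[f(a+s)+f(s)+f(s-b)]
&=\tfrac13\min\{\nu a+(3-\nu)b,\ \nu(a+2b),\ (3-\nu)(2a+b)\}\\
&=(x-2v)a+(y-2v)b.
\end{aligned}$$

The same element crosses the three families of lattice lines of either crystal $a$, $b$, and $a+b$ times. Lower semicontinuity of directional variations thus bounds its contribution to $vP/2$ below by $2v(a+b)$. The other sectors are identical. Since convex homogeneous functionals of measures are also lower semicontinuous [8], $\liminf X/|z|$ is at least the normalized wall cost of the limiting partition.

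Finally, we use the density theorem of Ref. [9]. A finite partition of a bounded Lipschitz domain into sets of finite perimeter is an $L^1$ limit of polygonal partitions, along which interface energies with densities continuous in the normal converge.

Apply this to each face. The perimeters converge, so the traces on the edges converge in $L^1$ [8]. The cost of walls along the edges therefore converges as well. The limiting partition thus costs at least the infimum over polygonal phase fields, and $\min X\ge\Sigma-o(|z|)$. ∎

## References

[1] G. Costa and S. Prestipino, *Wang-Landau study of lattice gases on geodesic grids*, arXiv:2601.13397.

[2] G. Costa and S. Prestipino, *Onset of stripe order in classical fluids: Lessons from lattice-gas mixtures*, arXiv:2601.14082.

[3] J. E. Graver, *Kekulé structures and the face independence number of a fullerene*, Eur. J. Combin. **28**, 1115 (2007).

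[4] D. A. Huse and M. E. Fisher, *Domain walls and the melting of commensurate surface phases*, Phys. Rev. Lett. **49**, 793 (1982).

[5] R. Alicandro, A. Braides, and M. Cicalese, *Phase and anti-phase boundaries in binary discrete systems: a variational viewpoint*, Netw. Heterog. Media **1**, 85 (2006).

[6] K. Brakke, *Soap films and covering spaces*, J. Geom. Anal. **5**, 445 (1995); M. Carioni and A. Pluda, *Calibrations for minimal networks in a covering space setting*, arXiv:1707.01448.

[7] E. N. Gilbert and H. O. Pollak, *Steiner minimal trees*, SIAM J. Appl. Math. **16**, 1 (1968).

[8] L. Ambrosio, N. Fusco, and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford, 2000), Theorems 2.38 and 3.88.

[9] A. Braides, S. Conti, and A. Garroni, *Density of polyhedral partitions*, Calc. Var. Partial Differential Equations **56**, 28 (2017).
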